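\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\usepackage[left=1in,right=1in,top=1.1in,bottom=1.1in]{geometry}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathfrak{H}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathsf{e}}
\newcommand{\ff}{\mathbf{f}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\LL}{\mathsf{L}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\title[Differential forms along fractional Brownian fields]{Symmetric integrals of differential forms along fractional Brownian fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct the integral of a smooth $d$-form along a fractional Brownian field, over a $d$-dimensional surface, when the Hurst parameter satisfies $H>\frac{d}{2d+2}$. The integral is a limit of symmetric Riemann sums and obeys the Stokes formula. The bound on $H$ is one half of the bound required by pathwise integration, and it covers L\'evy's Brownian motion in every dimension. It is sharp: for $H\le \frac d{2d+2}$ the Riemann sums of every non-closed form diverge, and we describe their rescaled limits as white noise integrals. For closed forms we find a second critical value, at which the Stokes formula holds in law with a correction driven by an independent white noise.
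\end{abstract}

\maketitle

\section{Introduction}

Let $B=\{B(x),x\in\R^N\}$ be a fractional Brownian field with values in $\R^m$ and Hurst parameter $H\in(0,1)$. Its components are independent, continuous, centered Gaussian fields with
\[
\E[B^j(x)B^j(y)]=\tfrac12\big(|x|^{2H}+|y|^{2H}-|x-y|^{2H}\big).
\]
For $H=\frac12$ this is L\'evy's Brownian motion. Given a smooth $d$-form $\omega=\sum_I\omega_I\,\dd u^I$ on $\R^m$ and an oriented $d$-dimensional surface $\Sigma\subset\R^N$, one would like to define
\begin{equation}\label{integral}
\int_\Sigma B^*\omega=\sum_{I=\{i_1<\dots<i_d\}}\int_\Sigma\omega_I(B)\,\dd B^{i_1}\wedge\dots\wedge\dd B^{i_d}
\end{equation}
and to know whether the Stokes formula holds. When $d=1$, that formula is the chain rule $f(B_t)-f(0)=\int_0^t\nabla f(B_s)\circ dB_s$.

The case $d=1$ is governed by two critical values. General $1$-forms can be integrated when $H>\frac14$, by the theorem of Coutin and Qian \cite{CQ}. At and below $\frac14$ the L\'evy area diverges, and an independent Brownian motion appears after rescaling; see \cite{No,Un,Ha}, and \cite{CF} for a related obstruction. Exact forms behave better. Gradinaru, Nourdin, Russo and Vallois \cite{GNRV} obtained the chain rule for $H>\frac1{4\ell+2}$, where $\ell$ measures the accuracy of the symmetric quadrature rule that is used. Binotto, Nourdin and Nualart \cite{BNN}, extending \cite{NRS}, showed that for $H=\frac1{4\ell+2}$ it holds in law with an additional It\^o integral.

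For $d\ge2$ the available theory is deterministic and of Young type. Z\"ust \cite{Zu} defined $\int g_0\,\dd g_1\wedge\dots\wedge\dd g_d$ for H\"older functions whose exponents add up to more than $d$, and this condition cannot be relaxed for general H\"older functions. For \eqref{integral} it means $H>\frac d{d+1}$. His integral has been developed in \cite{ST1,AST,CS,Bo,HMS,Ja}, and the exponent $\frac23$ also limits the canonical construction of surface signatures in \cite{CDET}. Random fields of low regularity remain outside this theory; see \cite[Example 5.3]{ST2}. The two-parameter calculus of \cite{CG,CT} is built on rectangular increments and concerns different integrals. To our knowledge, \eqref{integral} has not been constructed for general forms with $d\ge2$ and $H\le\frac d{d+1}$, even for L\'evy's Brownian motion. In this paper we construct it, and we find both critical values in every dimension.

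A \emph{$d$-cell} $\Sigma$ is a bi-Lipschitz map $\gamma:P\to\R^N$, where $P\subset\R^d$ is a compact convex polytope with nonempty interior. Its boundary $\partial\Sigma$ is the sum of its oriented facets. A sequence of triangulations $\mathcal T_n$ of $P$ is \emph{regular} if, for some constant $C$, each simplex of $\mathcal T_n$ has diameter at most $C/n$ and contains a ball of radius $1/(Cn)$. Let $\nu$ be a probability measure on $\Delta=\{\alpha\in[0,1]^{d+1}:\alpha_0+\dots+\alpha_d=1\}$ which is \emph{symmetric}, that is, invariant under permutations of the coordinates. We define the $\nu$-symmetric Riemann sums by
\begin{equation}\label{sums}
S_n^\nu(\omega,\Sigma)=\sum_{\sigma\in\mathcal T_n}\frac1{d!}\int_\Delta\omega\Big(\sum_{i=0}^d\alpha_iB_i^\sigma\Big)\big(B_1^\sigma-B_0^\sigma,\dots,B_d^\sigma-B_0^\sigma\big)\,\nu(d\alpha),
\end{equation}
where $B_i^\sigma=B(\gamma(x_i))$ and $x_0,\dots,x_d$ are the vertices of $\sigma$ in positive order. Let $\lambda$ be the uniform probability on $\Delta$, and let $q=q(\nu)$ be the least degree of a polynomial whose integrals under $\nu$ and $\lambda$ differ. By symmetry, $q\ge2$. Three examples are worth keeping in mind.
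\begin{itemize}
\item[(i)] If $\nu$ is uniform on the vertices, then $q=2$. This gives the trapezoidal sums for $d=1$ and the Stratonovich sums of \cite{AST} for $d=2$.
\item[(ii)] If $\nu$ gives mass $\frac{d+1}{d+2}$ to the barycenter and the rest to the vertices, then $q=4$ for $d=1$ (Simpson's rule) and $q=3$ for $d\ge2$.
\item[(iii)] If $\nu=\lambda$, then $q=\infty$, and \eqref{sums} is the integral of $\omega$ over the polyhedral surface that interpolates $B\circ\gamma$.
\end{itemize}
We also write $B_\varepsilon=B*\chi_\varepsilon$, where $\chi$ is a smooth probability density supported in the unit ball and $\chi_\varepsilon=\varepsilon^{-N}\chi(\cdot/\varepsilon)$. Set
\[
H_d=\frac d{2d+2},\qquad \kappa_d=(d+1)H-\frac d2 .
\]
Our first theorem constructs the integral.

\begin{thm}\label{thm1}
Let $H>H_d$ and let $\Sigma$ be a $d$-cell. There is a random compactly supported $d$-current $\omega\mapsto\int_\Sigma B^*\omega$ on $\R^m$ with the following properties.
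\begin{itemize}
\item[(a)] For every smooth $d$-form $\omega$, every symmetric $\nu$, every regular sequence of triangulations and every $\chi$,
\[
\int_\Sigma B^*\omega=\lim_{n\to\infty}S_n^\nu(\omega,\Sigma)=\lim_{\varepsilon\to0}\int_\Sigma B_\varepsilon^*\omega\qquad\text{in probability}.
\]
If $\omega$ has compact support, the errors in $L^2(\Omega)$ are $O(n^{-\kappa})$ and $O(\varepsilon^\kappa)$, where $\kappa=\min(\kappa_d,\frac12)$.
\item[(b)] Almost surely, $\int_\Sigma B^*\dd\eta=\int_{\partial\Sigma}B^*\eta$ for all smooth $(d-1)$-forms $\eta$.
\end{itemize}
\end{thm}

The second limit in (a) shows that the integral is additive in $\Sigma$ and independent of the parametrization. It therefore extends to smooth compact oriented submanifolds with boundary. Since $H_d<\frac12$, L\'evy's Brownian motion can be used to integrate forms of every degree. For surfaces the threshold is $\frac13$, in place of the pathwise value $\frac23$.

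The next theorem shows that $H_d$ is critical. From now on $Q=[0,1]^d$, viewed as a cell with $N=d$ and $\gamma$ the identity.

\begin{thm}\label{thm2}
Let $H\le H_d$ and $m\ge d+1$. Put $a_n=\sqrt{\log n}$ if $H=H_d$ and $a_n=n^{-\kappa_d}$ if $H<H_d$. Fix a symmetric $\nu$ and a regular sequence of triangulations of $Q$. Every subsequence has a further subsequence along which, for all smooth $d$-forms $\omega$,
\begin{equation}\label{clt}
a_n^{-1}S_n^\nu(\omega,Q)\longrightarrow\sum_{|J|=d+1}\int_Q(\dd\omega)_J(B(x))\,W^J(dx)\qquad\text{stably}.
\end{equation}
The $W^J$ are independent white noises, independent of $B$, with a deterministic intensity $K(x)dx$ such that $0<c\le K\le C<\infty$. If $H=H_d$, the whole sequence converges and
\begin{equation}\label{Kd}
K\equiv\frac{d!\,H_d^{\,d}}{2(d+1)}\,|\mathbb S^{d-1}|.
\end{equation}
In particular, if $H\le H_d$ and $\dd\omega\ne0$, then no subsequence of $S_n^\nu(\omega,Q)$ is tight.
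\end{thm}

The obstruction is not specific to Riemann sums. Proposition \ref{nogo} shows that for $H\le H_d$ no square integrable random variable responds to smooth shifts of $B$ as the integral should.

The limit in \eqref{clt} vanishes for closed forms, and these have a lower critical value. To describe it we use the Kuhn triangulation: $Q$ is cut into $n^d$ equal cubes, and each cube into $d!$ simplices according to the order of the coordinates measured from its lowest corner. For $\varphi\in C^\infty(Q)$, let $S_n^\nu(\omega,\varphi)$ be the sum \eqref{sums} with each term multiplied by the value of $\varphi$ at the center of the cube containing $\sigma$.

\begin{thm}\label{thm3}
Let $H<\frac12$, $m\ge d$ and $q=q(\nu)<\infty$, and use the Kuhn triangulation.
\begin{itemize}
\item[(a)] There is a vector-valued white noise $(W^{I,\beta})_{|I|=d,|\beta|=q}$, independent of $B$ and with a constant covariance matrix depending only on $d,m,H,\nu$, such that for all smooth $\omega$ and $\varphi$, stably,
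\[
n^{(d+q)H-\frac d2}\big(S_n^\nu-S_n^\lambda\big)(\omega,\varphi)\longrightarrow\mathcal W(\omega,\varphi):=\sum_{I,\beta}\int_Q\varphi(x)\,\partial^\beta\omega_I(B(x))\,W^{I,\beta}(dx).
\]
For every $\varphi\ne0$ there is a closed form $\omega$ for which $\mathcal W(\omega,\varphi)$ is not zero.
\item[(b)] If $\omega$ is closed, $\varphi$ vanishes near $\partial Q$ and $H>\frac{d-2}{2d}$, then $S_n^\lambda(\omega,\varphi)$ and $\int_Q\varphi\,B_\varepsilon^*\omega$ converge in probability to a common limit $\langle B^*\omega,\varphi\rangle$.
\end{itemize}
\end{thm}

The identity $S_n^\lambda(\dd\eta,Q)=S_n^\lambda(\eta,\partial Q)$ is exact. Thus, at the critical value $H=\frac d{2d+2q}$, part (a) is a Stokes formula in law:
\[
S_n^\nu(\dd\eta,Q)-S_n^\lambda(\eta,\partial Q)\ \xrightarrow[n\to\infty]{\mathcal L}\ \sum_{I,\beta}\int_Q\partial^\beta(\dd\eta)_I(B(x))\,W^{I,\beta}(dx).
\]
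If $q(d-2)<2d$, which is always true when $d\le2$ or $q=2$, then (b) applies at this value of $H$, and $S_n^\nu(\omega,\varphi)$ itself converges in law to $\langle B^*\omega,\varphi\rangle+\mathcal W(\omega,\varphi)$.

For $d=1$ we have $q=2\ell$, the critical value is $\frac1{4\ell+2}$, and we recover the formula of \cite{BNN} at a fixed time and for smooth functions. We do not study convergence in the Skorohod topology. For $m=d$, part (b) defines the distribution $g(B)\det\nabla B$ for $H>\frac{d-2}{2d}$, so that $H$ can be arbitrarily small in the plane. The deterministic Jacobian requires a H\"older exponent above $\frac{d-1}d$; see \cite{BN}.

The proofs rest on the following ideas. We join the approximations of $B$ at all scales into one map on $[0,1]\times P$. By the classical Stokes formula, the difference between two approximations is then an integral of $\dd\omega$ plus a boundary term. This extension device is known from the study of Jacobians \cite{BN}. At scale $1/n$ the integral consists of $n^d$ pieces of size $n^{-(d+1)H}$. Adding their absolute values gives Z\"ust's condition, while square root cancellation gives $H>H_d$. No filtration is available to produce this cancellation. We obtain it by converting the pullback into a multiple Skorohod integral: by antisymmetry, all corrections beyond the first vanish (Lemma \ref{convert}). Forms are decomposed into Fourier modes, as in the theory of stochastic currents \cite{FGGT}. The limits in law combine the fourth moment theorem with the small blocks/big blocks method of \cite{CNP,BNN}.

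Section 2 collects the Gaussian tools. Theorems \ref{thm1}, \ref{thm2} and \ref{thm3} are proved in Sections 3, 4 and 5. The Appendix contains two lemmas that depend only on Section 2: an expansion of the quadrature error and a weighted central limit theorem.

\section{Preliminaries}

We write $\|\cdot\|_2$ for the norm of $L^2(\Omega)$ and take $n\ge2$. Positive constants $c,C$ may change from line to line and do not depend on $n$. For $\xi\in\R^m$, the symbol $C_\xi$ stands for $C(1+|\xi|)^C$. Fourier transforms are normalized by $g(u)=\int e^{\ii\xi\cdot u}\widehat g(\xi)d\xi$.

\subsection{Tools from Malliavin calculus}

We refer to \cite{Nu} for background. Let $X=(X^1,\dots,X^m)$ be independent isonormal Gaussian processes over a real separable Hilbert space $\HH$. The operators below act on smooth complex functions of finitely many variables $X(h)$, with derivatives of polynomial growth. For $f\in\HH$, let $D_f^j$ be the derivative determined by $D_f^jX^k(h)=\mathbf 1_{j=k}\langle f,h\rangle$. Its adjoint is the Skorohod integral
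\[
\delta_f^jF=F\,X^j(f)-D_f^jF .
\]
We call $j$ the \emph{color}. The $D$'s commute with each other, as do the $\delta$'s, and $[D_f^j,\delta_h^k]=\mathbf 1_{j=k}\langle f,h\rangle$.

For a list $\ff=(f_1,\dots,f_r)$ with colors $j_1,\dots,j_r$, put $\delta_\ff=\delta_{f_1}^{j_1}\cdots\delta_{f_r}^{j_r}$ and define $D_\ff$ in the same way. Then $\delta_\ff1$ is the multiple Wiener--It\^o integral $I_r(f_1\otimes\dots\otimes f_r)$ over $\HH^m$, with $f_i$ placed in coordinate $j_i$. Duality and the commutation relation give
\begin{equation}\label{match}
\E[\delta_\ff F\,\delta_{\ff'}F']=\sum_\pi\Big(\prod_{(i,i')\in\pi}\mathbf 1_{j_i=j'_{i'}}\langle f_i,f'_{i'}\rangle\Big)\,\E\big[D_{\ff'\setminus\pi}F\;D_{\ff\setminus\pi}F'\big].
\end{equation}
Here $\pi$ runs over the partial matchings between the two lists, and $\ff\setminus\pi$ is the list of unmatched vectors. Iterating $\delta_f^j(FG)=F\delta_f^jG-GD_f^jF$, we also get
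\begin{equation}\label{leibniz}
\delta_\ff F=\sum_{S\subset\{1,\dots,r\}}(-1)^{|S|}\,(D_{\ff_S}F)\,\delta_{\ff_{S^c}}1 .
\end{equation}

Recall that $V_n\to V$ \emph{stably} if $(V_n,F)\to(V,F)$ in law for every $\sigma(X)$-measurable random vector $F$. We use the following form of the fourth moment theorem \cite{NP,PT}. Consider finitely many sequences $I_{r_i}(T_n^i)$ with symmetric kernels and $r_i\ge1$. If their covariances converge, and the contractions $T_n^i\otimes_pT_n^i$ tend to zero for $1\le p<r_i$, then they converge jointly in law to a centered Gaussian vector. Suppose that they are also asymptotically uncorrelated with $X(h)$ for $h$ in a dense set. Appending such variables to the vector shows that the convergence is then stable, with a limit independent of $X$.

Let $h$ be a differentiable map from an open subset of a Euclidean space into $\HH$. We define the operator-valued $1$-form $\delta^j_{\dd h}=\sum_k\delta^j_{\partial_kh}\,\dd z^k$, and likewise $D^j_{\dd h}$. For $J=\{j_1<\dots<j_r\}$ we put $\delta^J_{\dd h}=\delta^{j_1}_{\dd h}\wedge\dots\wedge\delta^{j_r}_{\dd h}$.

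\begin{lemma}\label{convert}
Let $\mathsf a=\langle h,\dd h\rangle$, which is a deterministic $1$-form. Then
\begin{equation}\label{conv}
X(h)^*(g\,\dd u^J)=\delta^J_{\dd h}\,g(X(h))+\sum_{l=1}^r(-1)^{l-1}\,\mathsf a\wedge\delta^{J\setminus j_l}_{\dd h}\,\partial_{j_l}g(X(h)).
\end{equation}
\end{lemma}

\begin{proof}
The left side is $(\delta^{j_1}_{\dd h}+D^{j_1}_{\dd h})\wedge\dots\wedge(\delta^{j_r}_{\dd h}+D^{j_r}_{\dd h})\,g(X(h))$. The colors are distinct, so in each term of the expanded product the $D$'s may act first. Each of them produces a factor $\mathsf a$, because $D^j_{\dd h}g(X(h))=\mathsf a\,\partial_jg(X(h))$. Since $\mathsf a\wedge\mathsf a=0$, the terms with two or more $D$'s vanish.
\end{proof}

We call the two parts of \eqref{conv} the \emph{Skorohod term} and the \emph{correction}.

\subsection{The fractional Brownian field}

We use the spectral representation. Let $\HH$ be the real space of functions $f\in L^2(\R^N,c_0|\zeta|^{-N-2H}d\zeta)$ with $f(-\zeta)=\overline{f(\zeta)}$. For a suitable $c_0>0$ we have $B(x)=X(b(x))$, where $b(x)=e^{\ii\zeta\cdot x}-1$. Fix a cell $\gamma:P\to\R^N$ and a closed ball $\mathcal O$ containing the $1$-neighborhood of $\gamma(P)$. On $\mathcal O$ the field is stationary up to a random constant.

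\begin{lemma}\label{stationary}
There is a bounded function $b_0\in\HH$ and a constant $c_1$ such that the vectors $\ee(x)=b(x)-b_0$ satisfy
\[
\langle\ee(x),\ee(y)\rangle=c_1-\tfrac12|x-y|^{2H},\qquad x,y\in\mathcal O.
\]
\end{lemma}

\begin{proof}
Choose $o\notin\mathcal O$ and a real $\psi\in C_c^\infty(\R^N)$ equal to $\frac12|x-o|^{2H}$ on $\mathcal O$. The function $k=c_0^{-1}|\zeta|^{N+2H}\overline{\widehat\psi}$ is bounded, belongs to $\HH$, and satisfies $\langle b(x),k\rangle=\psi(x)-\psi(0)$. Put $b_0=b(o)+k$. Then $\|\ee(x)\|^2=|x-o|^{2H}-2\psi(x)+2\psi(o)+\|k\|^2$ is constant on $\mathcal O$. Since $\|\ee(x)-\ee(y)\|^2=|x-y|^{2H}$, the claim follows.
\end{proof}

Write $Y(x)=X(\ee(x))$ and $Z=X(b_0)$, so that $B=Y+Z$. We shall use two reductions.

First, on the event $\{\sup_{\mathcal O}|B|\le R\}$, all our approximations depend only on the restriction of $\omega$ to the ball of radius $R$. It is therefore enough to prove convergence in probability, or stable convergence, for compactly supported forms.

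Second, a compactly supported form is a superposition, with rapidly decreasing weights, of the \emph{elementary forms} $e^{\ii\xi\cdot u}\dd u^I$. For an elementary form, an approximation built from $B$ equals $e^{\ii\xi\cdot Z}$ times the same approximation built from $Y$. This factor has modulus one. Hence it suffices to prove $L^2$ bounds for $Y$ and elementary forms, with constants $C_\xi$.

Fix $n$ and let $(x,t)\in P\times[\frac1n,1]$. A signed measure $\mu$ on $\mathcal O$ has \emph{order $k\in\{0,1,2\}$ at $(x,t)$} if the following hold:
\begin{itemize}
\item it is supported in the ball of radius $Ct$ around $\gamma(x)$ and has total variation at most $Ct^{-k}$;
\item it annihilates the polynomials of degree less than $k$;
\item if $t>\frac1n$, it has a smooth density on $\R^N$ whose derivatives of order $l\le2$ are bounded by $Ct^{-N-k-l}$.
\end{itemize}
Put $\ee(\mu)=\int\ee(y)\mu(dy)$. We call $\ee(\mu)$ an \emph{increment of order $k$} if $k\ge1$, and an \emph{average} if $k=0$ and $\mu$ is a probability. By Taylor's formula,
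\begin{equation}\label{taylor}
\Big|\int\psi\,d\mu\Big|\le C\sup_{|y-\gamma(x)|\le Ct}|\nabla^k\psi(y)|.
\end{equation}
For two points $(x,t)$ and $(x',t')$ we write $\rho=|x-x'|+t+t'$.

\begin{lemma}\label{cov}
\emph{(a)} If $\mu,\mu'$ have orders $k,k'$ at $(x,t),(x',t')$ and $k+k'\ge1$, then
\[
|\langle\ee(\mu),\ee(\mu')\rangle|\le C\rho^{2H-k-k'}.
\]
\emph{(b)} Let $h$ be an average and $\ff$ a list of increments of orders $k_1,\dots,k_r$, all at $(x,t)$. Let $h',\ff'$ be of the same kind at $(x',t')$. Put $\Gamma=2\sum_i(k_i-H)$. If $g(u)=e^{\ii\xi\cdot u}$, then
\[
\big|\E\big[\delta_\ff g(X(h))\,\overline{\delta_{\ff'}g(X(h'))}\big]\big|\le C_\xi\,\rho^{-\Gamma}.
\]
The same holds for a polynomial $g$, with a constant depending on $g$.
\end{lemma}

\begin{proof}
(a) One of the measures has mass zero, so the inner product is $-\frac12\iint|y-y'|^{2H}\mu(dy)\mu'(dy')$. Suppose that $|x-x'|\ge C_1(t+t')$ with $C_1$ large. As $\gamma$ is bi-Lipschitz, $|y-y'|$ is comparable to $\rho$ on the two balls, and we apply \eqref{taylor} in both variables. Otherwise we may assume $t\le t'$. Then $\rho$ is comparable to $t'$, and both balls lie in a ball of radius $Ct'$. If $t=t'$, the total variation bounds suffice. If $t<t'$, then $\mu'$ has a smooth density. We apply \eqref{taylor} to $\psi=|\cdot|^{2H}*\mu'$ and put the $k$ derivatives on that density.

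(b) In \eqref{match}, a matched pair contributes at most $C\rho^{2H-k_i-k_{i'}}$. An unmatched vector $f_i$ contributes a factor $\langle f_i,h'\rangle=O(\rho^{2H-k_i})$ and a derivative of $g$. A term with $p$ unmatched vectors on each side is thus bounded by $C_\xi\rho^{-\Gamma+2Hp}$. Since $\rho$ is bounded, the result follows. For polynomial $g$ we also use $\|h\|^2\le c_1$.
\end{proof}

If $A\subset P$ is a convex polytope of dimension $s$, with its Lebesgue measure, then for $\Gamma\ge0$ and $0<t\le1$,
\begin{equation}\label{int}
\Big(\int_A\int_A(|x-x'|+t)^{-\Gamma}dx\,dx'\Big)^{1/2}\le C\big(t^{(s-\Gamma)/2}+\log(2/t)\big).
\end{equation}
Finally, $h_n:P\to\HH$ denotes the piecewise affine interpolation of $\ee\circ\gamma$ on $\mathcal T_n$. On a simplex with barycentric coordinates $\alpha_i(x)$ we have $h_n(x)=\sum_i\alpha_i(x)\ee(\gamma(x_i))$. Regularity gives $|\nabla\alpha_i|\le Cn$. Hence $h_n(x)$ is an average at $(x,\frac1n)$, and its partial derivatives are increments of order one there.

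\section{Proof of Theorem \ref{thm1}}

Until further notice, $H\in(0,1)$ is arbitrary. Put $\ee_t(x)=\int\ee(\gamma(x)-y)\chi_t(y)dy$, and define on $[0,1]\times P$
\[
h(t,x)=\begin{cases}(1-nt)\,h_n(x)+nt\,\ee_{1/n}(x),&0\le t\le1/n,\\ \ee_t(x),&1/n\le t\le1.\end{cases}
\]
Let $\bar t=\max(t,\frac1n)$. Then $h(t,x)$ is an average at $(x,\bar t)$. Its first partial derivatives exist almost everywhere and are increments of order one at $(x,\bar t)$. The same holds for the restriction of $h$ to $[0,1]\times A$, for any convex polytope $A\subset P$.

The random map $F=X(h)$ is Lipschitz. Writing $F_t=F(t,\cdot)$, we see that $F_0$ is the polyhedral interpolation of $Y\circ\gamma$, and that $F_\varepsilon=Y_\varepsilon\circ\gamma$ for $\varepsilon\ge\frac1n$. When $A$ has dimension $d$, the Stokes formula for Lipschitz maps gives
\begin{equation}\label{stokes}
\int_AF_\varepsilon^*\omega-\int_AF_0^*\omega=\int_{[0,\varepsilon]\times A}F^*\dd\omega+\int_{[0,\varepsilon]\times\partial A}F^*\omega .
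\end{equation}
The following estimate controls the right side. We set $\LL(t)=(1+t^{2H-1})\log(2/t)$, which is integrable on $(0,1]$.

\begin{prop}\label{slice}
Let $A\subset P$ be a convex polytope of dimension $s$, and let $\theta$ be an elementary form of degree $r\ge1$. Fix a coefficient of $F^*\theta$ in orthonormal coordinates on $[0,1]\times A$. Write it as $\Theta_0+\Theta_1$, where $\Theta_0$ comes from the Skorohod term and $\Theta_1$ from the correction. For every bounded deterministic $\psi$, every $t\neq\frac1n$ and $k=0,1$,
\[
\Big\|\int_A\psi(x)\Theta_k(t,x)\,dx\Big\|_2\le C_\xi\|\psi\|_\infty\Big(\bar t^{\,\frac s2-r(1-H)+kH}+\LL(\bar t)\Big).
\]
The same holds for forms with polynomial coefficients.
\end{prop}

\begin{proof}
For $\Theta_0$ we use Lemma \ref{cov}(b) and \eqref{int} with $\Gamma=2r(1-H)$. For $\Theta_1$ we use them with $\Gamma=2(r-1)(1-H)$, together with the bound $|\mathsf a|\le C\bar t^{\,2H-1}$ from Lemma \ref{cov}(a). The resulting exponent is $2H-1+\frac s2-(r-1)(1-H)=\frac s2-r(1-H)+H$.
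\end{proof}

Take $r=s+1$ and recall that $\kappa_s=(s+1)H-\frac s2$. Minkowski's inequality yields
\begin{equation}\label{cyl}
\Big\|\int_{[0,\varepsilon]\times A}F^*\theta\Big\|_2\le C_\xi\int_0^\varepsilon\big(\bar t^{\,\kappa_s-1}+\LL(\bar t)\big)dt .
\end{equation}
The correction alone satisfies \eqref{cyl} with $\kappa_s+H$ in place of $\kappa_s$.

Now let $H>H_d$, so that $\kappa=\min(\kappa_d,\frac12)>0$. From $\kappa_s=\frac12+(s+1)(H-\frac12)$ we get $\kappa_{d-1}\ge\kappa$. Also $\kappa<\min(1,2H)$, because $H>\frac14$. By \eqref{stokes} and \eqref{cyl}, every elementary $d$-form satisfies
\begin{equation}\label{cauchy}
\Big\|\int_\Sigma B_\varepsilon^*\omega-S_n^\lambda(\omega,\Sigma)\Big\|_2\le C_\xi\,\varepsilon^\kappa,\qquad\tfrac1n\le\varepsilon\le1 .
\end{equation}
Next, observe that
\begin{equation}\label{fourH}
4H-1-\kappa_d=H+(d-2)(\tfrac12-H)>0\qquad\text{if }d\ge2\text{ and }H\le\tfrac12 .
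\end{equation}
Thus $4H-1>\kappa$ whenever $d\ge2$, and Lemma \ref{quad}(d) gives
\begin{equation}\label{quadrate}
\|S_n^\nu(\omega,\Sigma)-S_n^\lambda(\omega,\Sigma)\|_2\le C_\xi\,n^{-\kappa}.
\end{equation}

Consider the Sobolev space $\mathcal H^{-p}$ of $d$-currents $T$ with norm
\[
\|T\|^2=\sum_I\int_{\R^m}|T(e^{\ii\xi\cdot u}\dd u^I)|^2(1+|\xi|^2)^{-p}d\xi .
\]
For large $p$, \eqref{cauchy} shows that the currents $\omega\mapsto\int_\Sigma B_\varepsilon^*\omega$ form a Cauchy family in $L^2(\Omega;\mathcal H^{-p})$. We define $\int_\Sigma B^*\omega$ to be their limit. By \eqref{cauchy} and \eqref{quadrate}, the Riemann sums have the same limit, and the rates are as stated. One approximation does not involve $\chi$, and the other involves neither $\nu$ nor $\mathcal T_n$, so the limit depends on none of these choices. All the currents are supported in the ball of radius $\sup_{\mathcal O}|B|$. This proves (a).

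Since $H_{d-1}<H_d$, part (a) applies to the facets of $\Sigma$. For $d=1$ we use the continuity of $B$ instead. The Stokes formula holds for $B_\varepsilon$, and the boundary operator is continuous from $\mathcal H^{-p}$ to $\mathcal H^{-p-1}$. Letting $\varepsilon\to0$ proves (b). \qed

\section{Proof of Theorem \ref{thm2}}

Here $P=Q$ and $H\le H_d<\frac12$, so that $\kappa_d\le0$. We keep the notation of Section 3, and $A$ denotes a dyadic subcube of $Q$.

\medskip\noindent{\it Step 1. Reduction to the Skorohod term.}
If $\kappa'>\kappa_d$, then $\int_0^1\bar t^{\,\kappa'-1}dt=o(a_n)$. This applies to $\kappa'=\kappa_{d-1}$ and to $\kappa'=\kappa_d+H$. Take $\varepsilon=1$ in \eqref{stokes}. The term $\int_AF_1^*\omega$ is bounded in $L^2$. By \eqref{cyl}, the boundary term and the correction in $F^*\dd\omega$ are $o(a_n)$. Hence, for elementary or polynomial $\omega$,
\begin{equation}\label{reduce}
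\Big\|\int_AF_0^*\omega+\sum_{|J|=d+1}\int_{[0,1]\times A}\delta^J_{\dd h}\,(\dd\omega)_J(F)\Big\|_2\le C_\xi\,o(a_n).
\end{equation}
By Lemma \ref{quad}(d) and \eqref{fourH}, we also have $\|S_n^\nu-S_n^\lambda\|_2\le C_\xi\,o(a_n)$ for elementary forms. Put
\[
G_n^J(A)=-a_n^{-1}\int_{[0,1]\times A}\delta^J_{\dd h}1,\qquad G_n^J[\xi]=-a_n^{-1}\int_{[0,1]\times Q}\delta^J_{\dd h}\,e^{\ii\xi\cdot X(h)} .
\]
For compactly supported $\omega$ we obtain, with an error tending to zero in $L^2$,
\begin{equation}\label{reduce2}
a_n^{-1}S_n^\nu(\omega,Q)=\sum_J\int\widehat{(\dd\omega)_J}(\xi)\,e^{\ii\xi\cdot Z}\,G_n^J[\xi]\,d\xi+o(1).
\end{equation}

\medskip\noindent{\it Step 2. Convergence in law.}
Each $G_n^J$ comes from an array in the sense of Section \ref{secclt}. The index set is $[0,1]\times Q$ times the set of permutations in the expansion of $\delta^J_{\dd h}$, the measure is $a_n^{-1}dt\,dx$, and $\Gamma=2(d+1)(1-H)=d+2-2\kappa_d$. Uniformly in $x$,
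\[
\int_0^1\!\!\int_0^1\!\!\int_Q(|x-x'|+\bar t+\bar t')^{-\Gamma}dx'\,dt\,dt'\le C\int_0^1\!\!\int_0^1(\bar t+\bar t')^{2\kappa_d-2}dt\,dt'\le Ca_n^2 .
\]
So the $x$-marginal of the measure $\Pi_n$ of Section \ref{secclt} has a bounded density. Moreover, $\Pi_n(\rho>\tau)\le C_\tau a_n^{-2}$ for $\tau>0$. The array is therefore admissible, and $\Pi_n(x\in A,\,x'\notin A)\to0$.

For distinct $J$, the variables $G_n^J(\cdot)$ are orthogonal and have the same covariance. By Lemma \ref{cov}(b), $A\mapsto\E[G_n^J(A)G_n^J(Q)]$ is a signed measure with a uniformly bounded density. Along a subsequence these densities converge weakly-$*$ to some $K\in L^\infty(Q)$. As disjoint cubes are asymptotically uncorrelated, $\E[G_n^J(A)G_n^J(A')]\to\int_{A\cap A'}K$. Now \eqref{clt} follows from \eqref{reduce2} and Lemma \ref{weighted}.

It remains to study $K$. Let $\omega_1=\dd u^1\wedge\dots\wedge\dd u^d$ and $\omega_0=u^{d+1}\omega_1$. By \eqref{reduce}, along the subsequence,
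\begin{equation}\label{KA}
\int_AK=\lim_na_n^{-2}\,\Big\|\int_AF_0^*\omega_0\Big\|_2^2,\qquad\Big\|\int_AF_0^*\omega_1\Big\|_2=o(a_n).
\end{equation}

\medskip\noindent{\it Step 3. The case $H=H_d$.}
Let $\varepsilon=\frac1n$. By \eqref{stokes} and \eqref{cyl}, replacing $F_0$ by $F_\varepsilon=Y_\varepsilon$ changes the integrals in \eqref{KA} by $O(1)$ in $L^2$. Each component of $Y_\varepsilon$ has covariance $c_1-\psi_\varepsilon(x-y)$, where $\psi_\varepsilon=\psi*\chi_\varepsilon*\chi_\varepsilon(-\,\cdot)$ and $\psi=\frac12|\cdot|^{2H}$. The components are independent, so
\[
\Big\|\int_AY_\varepsilon^*\omega_0\Big\|_2^2=c_1\Big\|\int_AY_\varepsilon^*\omega_1\Big\|_2^2-d!\int_A\int_A(\psi_\varepsilon\det\nabla^2\psi_\varepsilon)(x-y)\,dx\,dy .
\]
The first term is $o(\log n)$. The matrix $\nabla^2\psi(x)$ has the eigenvalue $H|x|^{2H-2}$ with multiplicity $d-1$, and the eigenvalue $H(2H-1)|x|^{2H-2}$. Since $2H(d+1)=d$,
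\[
-(\psi_\varepsilon\det\nabla^2\psi_\varepsilon)(x)=\tfrac12H^d(1-2H)|x|^{-d}+O(\varepsilon|x|^{-d-1}),\qquad|x|\ge4\varepsilon .
\]
For $|x|\le4\varepsilon$ the left side is $O(\varepsilon^{-d})$ by scaling. Integrating, and using $1-2H=\frac1{d+1}$, we obtain \eqref{Kd}. All subsequential limits coincide, so the whole sequence converges.

\medskip\noindent{\it Step 4. The case $H<H_d$.}
Let $e_\zeta(x)=e^{\ii\zeta\cdot x}$, and let $\pi_n$ denote piecewise affine interpolation on $\mathcal T_n$. The spectral representation gives
\[
\Big\|\int_AF_0^*\omega_0\Big\|_2^2=\int|\Lambda_n|^2\prod_{j=0}^d\frac{c_0\,d\zeta_j}{|\zeta_j|^{d+2H}},
\]
where
\[
\Lambda_n=\int_A\big(\pi_ne_{\zeta_0}-1-b_0(\zeta_0)\big)\,\dd\pi_ne_{\zeta_1}\wedge\dots\wedge\dd\pi_ne_{\zeta_d}.
\]
Let $\mathbf e_1,\dots,\mathbf e_d$ be the standard basis, and consider the region
\[
U_R=\Big\{|\zeta_j-R\mathbf e_j|\le\tfrac R{4d}\ \text{ for }1\le j\le d,\quad|\zeta_0+\dots+\zeta_d|\le\tfrac1{\operatorname{diam}A}\Big\}.
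\]
Take $R=\tau n$ with $\tau\in(0,1)$. By regularity, $|\pi_ne_\zeta-e_\zeta|\le C|\zeta|/n$ and $|\nabla\pi_ne_\zeta-\nabla e_\zeta|\le C|\zeta|^2/n$. Hence, on $U_R$ and for large $n$,
\[
\Lambda_n=\ii^d\det(\zeta_1,\dots,\zeta_d)\int_A\big(e_{\zeta_0}-1-b_0(\zeta_0)\big)e_{\zeta_1+\dots+\zeta_d}\,dx+O(\tau R^d|A|),
\]
with an implied constant independent of $A$. On $U_R$ the determinant is at least $(3R/4)^d$, and $|\int_Ae_{\zeta_0+\dots+\zeta_d}|\ge|A|/2$. Also $b_0$ is bounded, and $\int_Ae_{\zeta_1+\dots+\zeta_d}\to0$ uniformly because $|\zeta_1+\dots+\zeta_d|\ge R/2$.

We fix $\tau$ small, independently of $A$. Then $|\Lambda_n|\ge cR^d|A|$ on $U_R$ for large $n$. The volume of $U_R$ is $cR^{d^2}/|A|$, so this region contributes at least
\begin{equation}\label{lower}
c\,R^{2d}|A|^2\cdot R^{d^2}|A|^{-1}\cdot R^{-(d+1)(d+2H)}=c\,|A|\,R^{-2\kappa_d}.
\end{equation}
By \eqref{KA}, $\int_AK\ge c|A|$ for every dyadic cube, and thus $K\ge c$ almost everywhere.

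Finally, if $\dd\omega\ne0$, then $\int_Q|\dd\omega(B(x))|^2K(x)dx>0$ with positive probability, since $B(x)$ has full support for $x\ne0$. The limit in \eqref{clt} is then not zero. As $a_n\to\infty$, this excludes tightness. \qed

\medskip

The computation in Step 4 also gives an obstruction that refers to no approximation. For a functional $\Phi$ of $B$ and a Cameron--Martin function $\phi$, let $\nabla^j_\phi\Phi$ be the change in $\Phi$ when $\phi$ is added to $B^j$. Identity \eqref{shift} below holds for any notion of $\int_QB^*\omega_0$ that is additive in each component and agrees with the classical integral on smooth maps. It is unaffected by counterterms that each omit one of the components.

\begin{prop}\label{nogo}
If $H\le H_d$, there is no $\Phi\in L^2(\Omega)$ such that, for all smooth Cameron--Martin functions $\phi_0,\dots,\phi_d$,
\begin{equation}\label{shift}
\nabla^{d+1}_{\phi_0}\nabla^1_{\phi_1}\cdots\nabla^d_{\phi_d}\Phi=\int_Q\phi_0\,\dd\phi_1\wedge\dots\wedge\dd\phi_d\qquad\text{almost surely}.
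\end{equation}
\end{prop}

\begin{proof}
Take $\phi_j=s_j\langle b(\cdot),k_j\rangle$, where $k_j\in\HH$ has compact support in $\R^d\setminus\{0\}$. Take expectations in \eqref{shift}, use the Cameron--Martin formula, and apply $\partial_{s_0}\cdots\partial_{s_d}$ at zero. This gives
\[
\E\big[\Phi\,X^{d+1}(k_0)X^1(k_1)\cdots X^d(k_d)\big]=\int\Lambda\prod_{j=0}^d\overline{k_j(\zeta_j)}\,\frac{c_0\,d\zeta_j}{|\zeta_j|^{d+2H}},
\]
where $\Lambda=\ii^d\det(\zeta_1,\dots,\zeta_d)\int_Q(e_{\zeta_0}-1)e_{\zeta_1+\dots+\zeta_d}dx$. By Bessel's inequality the left side is a Hilbert--Schmidt form. So $\Lambda$ is square integrable for the product spectral measure. However, as in \eqref{lower}, each of the disjoint regions $U_{2^k}$ with $k$ large contributes at least $c\,2^{-2k\kappa_d}\ge c$ to its squared norm. This is a contradiction.
\end{proof}

\section{Proof of Theorem \ref{thm3}}

\noindent{\it Step 1. Convergence in part {\rm(a)}.}
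Let $\omega=e^{\ii\xi\cdot u}\dd u^I$, and build the sums from $Y$. We apply Lemma \ref{quad}, taking for $x_\sigma$ the center of the cube containing $\sigma$. Since $H<\frac12$, the terms \eqref{term} with $r\ge d$ have $\Gamma>d$. This can fail for the terms with $r=d-1$, and for these we need a cancellation.

The reflection through the center of the cube maps $\sigma$ to a simplex $\sigma'$ of the triangulation. It preserves the function $v$ of Section \ref{secquad} and carries $\mu_\sigma$ to $\mu_{\sigma'}$. The covectors in Lemma \ref{quad}(b) therefore satisfy $\mathsf c_{\sigma',j}=-\mathsf c_{\sigma,j}$. If $d=1$ they vanish. If $d\ge2$, we add the contributions of $\sigma$ and $\sigma'$ and obtain
\[
\mathsf c_{\sigma,j}\wedge\big(\delta^{I\setminus i_l}_{\dd h_n|_\sigma}-\delta^{I\setminus i_l}_{\dd h_n|_{\sigma'}}\big).
\]
Interpolation reproduces affine functions, so $n(\partial_kh_n|_\sigma-\partial_kh_n|_{\sigma'})$ is an increment of order two. We expand the difference above by changing one factor at a time. Each resulting term has one increment of order two and an extra factor $n^{-1}$. It is thus again of the form \eqref{term}, now with $\Gamma=2(d-1)(1-H)+2>d$.

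We make this expansion in the same way in every cube, and choose $M$ large in Lemma \ref{quad}(a). Up to an error of norm $C_\xi\,o(1)$, we get
\begin{equation}\label{exp}
n^{(d+q)H-\frac d2}(S_n^\nu-S_n^\lambda)(\omega,\varphi)=\sum_\iota n^{-(|\beta_\iota|-q)H}(\ii\xi)^{\beta_\iota}\,G_n^\iota[\xi].
\end{equation}
The index $\iota$ runs over a finite set depending on $I$, we have $|\beta_\iota|\ge q$, and
\[
G_n^\iota[\xi]=c_\iota\,n^{-(d+\Gamma_\iota)/2}\sum_x\varphi(x)\,\delta_{\ff^\iota(x)}e^{\ii\xi\cdot Y(x)},\qquad\Gamma_\iota>d .
\]
The last sum is over the centers of the cubes. The real constants $c_\iota$ do not depend on $n$, and the increments $\ff^\iota(x)$ come from rescaled translates of fixed measures.

For these arrays, $\Pi_n$ gives mass $n^{-d}(2+n|x-x'|)^{-\Gamma_\iota}$ to the pair $(x,x')$. They are admissible because $\Gamma_\iota>d$. In particular $\|G_n^\iota[\xi]\|_2\le C_\xi$, so the terms with $|\beta_\iota|>q$ are negligible.

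Lists of different lengths give orthogonal multiple integrals, and lists of the same length have the same $\Gamma$. In the latter case, scaling and the stationarity of increments give
\[
\E[\delta_{\ff^\iota(x)}1\;\delta_{\ff^{\iota'}(x')}1]=n^\Gamma r_{\iota\iota'}(n(x-x')).
\]
The function $r_{\iota\iota'}$ does not depend on $n$, and it is summable on $\Z^d$ by Lemma \ref{cov}(b). Hence \eqref{covlim} holds with $K^{\iota\iota'}(x)=\varphi(x)^2c_\iota c_{\iota'}\sum_kr_{\iota\iota'}(k)$.

We multiply \eqref{exp} by $\widehat{\omega_I}(\xi)e^{\ii\xi\cdot Z}$, integrate in $\xi$, sum over $I$ and apply Lemma \ref{weighted}. The limiting noises can be written as $\varphi W^\iota$, where $(W^\iota)$ has a constant covariance matrix. This proves the convergence in (a), with $W^{I,\beta}$ the sum of the $W^\iota$ that belong to $I$ and have $\beta_\iota=\beta$.

\medskip\noindent{\it Step 2. The limit is not zero.}
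The form $g(u^1)\,\dd u^1\wedge\dots\wedge\dd u^d$ is closed for every $g$. So it suffices to prove that $W^{I,\beta}\ne0$ for $I=\{1,\dots,d\}$ and $\beta=(q,0,\dots,0)$. Set
\[
p(s_0,\dots,s_d)=\int_\Delta\Big(\sum_i\alpha_is_i\Big)^q(\nu-\lambda)(d\alpha).
\]
This polynomial is symmetric and homogeneous. By the definition of $q$, it is nonzero and is unchanged when a constant is added to all the $s_i$. For $y:\Z^d\to\R^d$, interpolated on the Kuhn triangulation with unit cubes, put
\[
\Phi_n(y)=\sum_{\sigma\subset[0,n]^d}p(y^1|_\sigma)\int_\sigma\dd y^1\wedge\dots\wedge\dd y^d,
\]
where $y^1|_\sigma$ lists the values at the vertices. By Lemma \ref{quad}(c) and scaling,
\[
\E[W^{I,\beta}(Q)^2]=(q!)^{-2}\lim_nn^{-d}\,\E[\Phi_n(B^1,\dots,B^d)^2].
\]

The polynomial $\Phi_n$ is homogeneous of degree $d+q$ and is unchanged when a constant vector is added to $y$. Its symmetric coefficient tensor $T_n$ therefore lies in $V^{\otimes(d+q)}$, where $V$ consists of the families whose sum is zero in each color. If $\sum_kz_k=0$, then $\E[(\sum_kz_kB^1(k))^2]\ge c\sum_kz_k^2$, because the spectral density is bounded below on $[-\pi,\pi]^d$. Projecting on the chaos of order $d+q$, we get $\E[\Phi_n^2]\ge c\|T_n\|_{\ell^2}^2$.

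Let $\Phi_\infty$ be the same sum over all simplices of $\R^d$, defined for finitely supported $y$. If it contains a monomial with a nonzero coefficient, then $\Phi_n$ contains $(1-o(1))n^d$ translates of that monomial with the same coefficient, and we are done.

Suppose instead that $\Phi_\infty=0$, and let $d\ge2$. Fix a face of dimension $d-2$ with vertices $k_2,\dots,k_d$. For $j\ge2$, let $y^j$ equal $1$ at $k_j$ and $0$ at the other lattice points. Only the simplices containing this face contribute. They are $[w_i,w_{i+1},k_2,\dots,k_d]$, where the $w_i$ form a cycle of length at least three. For one direction of the cycle, the integral over each of them is $(y^1(w_{i+1})-y^1(w_i))/d!$. Take $y^1(w_0)=s_0$, $y^1(w_1)=s_1$, $y^1(k_j)=s_j$, and $y^1=0$ elsewhere. Then $\Phi_\infty(y)=0$ reads
\[
(s_1-s_0)\,p(s_0,s_1,s_2,\dots,s_d)=s_1\,p(0,s_1,s_2,\dots,s_d)-s_0\,p(0,s_0,s_2,\dots,s_d).
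\]
For $d=1$ the same identity follows by taking $y=(\dots,0,s_0,s_1,0,\dots)$. Dividing by $s_1-s_0$, we see that a coefficient of $p$ does not change when one unit of degree is moved from $s_0$ to $s_1$. By symmetry, all monomials of degree $q$ have the same coefficient. Since $p(1,\dots,1)=0$, we get $p=0$, a contradiction.

\medskip\noindent{\it Step 3. Proof of {\rm(b)}.}
Write $\omega=\dd\eta$. After cutting off $\eta$, we may assume that $\omega$ is closed and compactly supported. With $F$ as in Section 3 and $\varepsilon\ge\frac1n$, the Stokes formula gives
\[
\int_Q\varphi\,B_\varepsilon^*\omega-\int_Q\varphi\,(F_0+Z)^*\omega=\int_{[0,\varepsilon]\times Q}\dd\varphi\wedge(F+Z)^*\omega .
\]
Expand $\omega$ in elementary forms and apply Proposition \ref{slice} with $r=s=d$. The right side has $L^2$ norm at most $C\int_0^\varepsilon(t^{dH-d/2}+\LL(t))dt$. This tends to zero with $\varepsilon$, because $dH-\frac d2>-1$. Hence both terms on the left converge in $L^2$ to the same limit.

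The sum $S_n^\lambda(\omega,\varphi)$ is obtained from the second term by changing $\varphi$ by at most $C/n$. By Proposition \ref{slice} at $t=0$, the resulting error is at most $Cn^{-1}(n^{d/2-dH}+\LL(1/n))$, which tends to zero. \qed

\section{Appendix}

We prove here the two lemmas used above.

\subsection{The quadrature error}\label{secquad}

Let $H\in(0,1)$, let $\Sigma$ be a $d$-cell with a regular sequence of triangulations, and assume $q<\infty$. Fix $\omega=e^{\ii\xi\cdot u}\dd u^I$. For $\sigma\in\mathcal T_n$, let $\mu_\sigma$ be $|\sigma|$ times the image of $\nu-\lambda$ on $\sigma$. We identify $d$-forms on $\sigma$ with their densities, extended continuously to the closed simplex. The contribution of $\sigma$ to $S_n^\nu-S_n^\lambda$, built from $Y$, is
\[
R_\sigma=\int_\sigma X(h_n)^*\omega\;d\mu_\sigma .
\]
Choose $x_\sigma\in P$ within distance $C/n$ of $\sigma$. For $x\in\sigma$, put
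\begin{gather*}
h_\sigma=\ee(\gamma(x_\sigma)),\qquad f(x)=h_n(x)-h_\sigma,\\
v(x)=c_1-\|h_n(x)\|^2=\tfrac12\sum_{i,j}\alpha_i(x)\alpha_j(x)|\gamma(x_i)-\gamma(x_j)|^{2H}.
\end{gather*}
The map $f$ is affine, and $nf(x)$ is an increment of order one at $(x_\sigma,\frac1n)$. The function $v$ is quadratic, with $|v|\le Cn^{-2H}$ and $|\dd v|\le Cn^{1-2H}$. Write $\xi\cdot\delta_f=\sum_j\xi_j\delta_f^j$, and consider the formal power series in $\xi$
\begin{equation}\label{series}
\exp\Big(\ii\xi\cdot\delta_{f(x)}+\tfrac12|\xi|^2v(x)\Big)\,\mathcal B(x),\qquad\mathcal B=\delta^I_{\dd h_n}-\frac12\sum_{l=1}^d(-1)^{l-1}\,\ii\xi_{i_l}\,\dd v\wedge\delta^{I\setminus i_l}_{\dd h_n}.
\end{equation}
Let $R_{\sigma,L}$ be the operator obtained by integrating its part of degree $L$ in $\xi$ against $\mu_\sigma$.

\begin{lemma}\label{quad}
\emph{(a)} For every integer $M>q$,
\[
\Big\|R_\sigma-\sum_{L=q}^{M-1}R_{\sigma,L}\,e^{\ii\xi\cdot X(h_\sigma)}\Big\|_2\le C_\xi\,n^{-(d+M)H}.
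\]
\emph{(b)} The operator $R_{\sigma,L}$ is a sum of boundedly many terms
\begin{equation}\label{term}
c'\,(\ii\xi)^\beta\,n^{-(d+L)H-\Gamma/2}\,\delta_\ff,\qquad|\beta|=L,\quad c'\in[-C,C].
\end{equation}
Here $\ff$ consists of $r\ge d-1$ increments of order one at $(x_\sigma,\frac1n)$, and $\Gamma=2r(1-H)$. Terms with $r=d-1$ occur only for odd $L=2j+1$. Their sum is a linear combination, with coefficients independent of $\sigma$, of the operators $\mathsf c_{\sigma,j}\wedge\delta^{I\setminus i_l}_{\dd h_n}$, where $\mathsf c_{\sigma,j}$ is the covector $\int_\sigma v^j\,\dd v\;d\mu_\sigma$.

\noindent\emph{(c)} The variable $R_{\sigma,q}1$ is the contribution of $\sigma$ to $S_n^\nu-S_n^\lambda$ for the form $\frac1{q!}(\ii\xi\cdot u)^q\dd u^I$.

\noindent\emph{(d)} We have
\[
\|(S_n^\nu-S_n^\lambda)(\omega,\Sigma)\|_2\le C_\xi\big(n^{-\kappa_d-H}+n^{-2H}\log n+\mathbf 1_{d\ge2}\,n^{1-4H}\log n\big).
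\]
\end{lemma}

\begin{proof}
(a) Since $\mathsf a=-\frac12\dd v$, Lemma \ref{convert} gives $X(h_n)^*\omega=\mathcal B\,e^{\ii\xi\cdot X(h_n)}$. Put
\[
w=-2\langle h_\sigma,f\rangle=\sum_i\alpha_i|\gamma(x_i)-\gamma(x_\sigma)|^{2H}\ge0,
\]
so that $v=w-\|f\|^2$. For $s\in[0,1]$ define
\[
E_s=\exp\Big(\ii\xi\cdot X(h_\sigma+sf)-\tfrac12(s-s^2)\,w\,|\xi|^2\Big).
\]
Then $E_0=e^{\ii\xi\cdot X(h_\sigma)}$ and $E_1=e^{\ii\xi\cdot X(h_n)}$. The definition of $\delta_f^j$ gives
\[
\ii\xi\cdot\delta_fE_s=\big(\ii\xi\cdot X(f)+|\xi|^2(s\|f\|^2-\tfrac w2)\big)E_s,
\]
and hence
\[
\partial_sE_s=\big(\ii\xi\cdot\delta_f+s\,v\,|\xi|^2\big)E_s .
\]
Thus the Taylor coefficients of $E_s$ at zero are the homogeneous parts of the exponential in \eqref{series}, applied to $E_0$. Moreover, $\partial_s^ME_s$ is a combination, with bounded coefficients, of terms $(\xi\cdot\delta_f)^p(v|\xi|^2)^jE_s$ with $p+2j\ge M$.

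The vector $h_\sigma+sf$ is an average, and the deterministic factor in $E_s$ is at most one. So we may apply Lemma \ref{cov}(b) with $\rho=2/n$. In the resulting $L^2$ bound, each $\delta_f$ contributes $n^{-H}$ and each $v$ contributes $n^{-2H}$. The two parts of $\mathcal B$ contribute $n^{d(1-H)}$ and $n^{d(1-H)-H}$, and $\mu_\sigma$ has total variation at most $Cn^{-d}$. Taylor's formula now gives (a), with the sum starting at $L=0$. The part of \eqref{series} of degree $L$ in $\xi$ is a polynomial of degree at most $L$ in $x$. Hence $R_{\sigma,L}=0$ for $L<q$.

(b) Expand \eqref{series}, using $f=\sum_i\alpha_if(x_i)$. A term containing $\delta_f^{\,p}v^j$ has $(r,L)=(d+p,\,p+2j)$ or $(d-1+p,\,p+2j+1)$, according to the part of $\mathcal B$ it contains. Its coefficient is of order $n^{-d-p-2jH}$ in the first case and $n^{-d-p-2jH+1-2H}$ in the second. Both equal $n^{-(d+L)H-r(1-H)}$. The value $r=d-1$ corresponds to $p=0$ in the second case.

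(c) The generating function of the Hermite polynomials gives $e^{\ii\xi\cdot X(f)}=\exp(\ii\xi\cdot\delta_f-\frac12|\xi|^2\|f\|^2)1$. By Lemma \ref{convert}, $X(f)^*\omega$ is therefore the series \eqref{series} applied to $1$, with $v$ replaced by $-\|f\|^2=v-w$. Since $w$ is affine, this replacement changes the part of degree $q$ in $\xi$ by a polynomial of degree less than $q$ in $x$. Such a polynomial is annihilated by $\mu_\sigma$. For the same reason we may replace $(\xi\cdot X(f))^q$ by $(\xi\cdot X(h_n))^q$, which proves (c).

(d) By regularity, $\sum_{\sigma,\sigma'}(|x_\sigma-x_{\sigma'}|+\frac1n)^{-\Gamma}$ is at most $Cn^{2d}$ times the corresponding double integral over $P$. Apply a term \eqref{term} to $e^{\ii\xi\cdot X(h_\sigma)}$ and sum over $\sigma$. By Lemma \ref{cov}(b) and \eqref{int}, the result has norm at most
\[
C_\xi\big(n^{\frac d2-(d+L)H}+n^{d-(d+L)H-r(1-H)}\log n\big).
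\]
As $L\ge2$, the first exponent is at most $-\kappa_d-H$. The second is at most $-2H$ if $r\ge d$. If $r=d-1$, then $L\ge3$, and the second exponent is at most $1-4H$. For $d=1$ these last terms vanish, because $v$ and $\mu_\sigma$ are symmetric about the midpoint of $\sigma$. We conclude by taking $M$ large in (a).
\end{proof}

\subsection{A weighted central limit theorem}\label{secclt}

Let $\Sigma=Q$ and $H<\frac12$. An \emph{array} consists, for each $n$, of a finite measure $\mm_n$ on some index set and of the following deterministic data, which depend measurably on the index $z$:
\begin{itemize}
\item a point $(x,t)\in Q\times[\frac1n,1]$ and a real number $c(z)$ with $|c(z)|\le C$;
\item an average $h(z)$ and a list $\ff(z)$ of $r\ge1$ increments, all at $(x,t)$.
\end{itemize}
The length $r$, the colors and the orders $k_i$ do not depend on $z$ or $n$. With $\Gamma=2\sum_i(k_i-H)$, put $\Pi_n=\rho^{-\Gamma}\,\mm_n\otimes\mm_n$. The array is \emph{admissible} if, for all dyadic cubes $A\subset Q$ and all $\tau>0$,
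\begin{equation}\label{adm}
\limsup_n\Pi_n(x\in A)\le C|A|,\qquad\lim_n\Pi_n(\rho>\tau)=0 .
\end{equation}
We assign the boundaries of dyadic cubes so that each generation is a partition of $Q$. Define
\[
G_n(A)=\int_{\{x\in A\}}c\,\delta_\ff1\,d\mm_n,\qquad G_n[\xi]=\int c\,\delta_\ff e^{\ii\xi\cdot X(h)}\,d\mm_n .
\]

\begin{lemma}\label{weighted}
Consider finitely many admissible arrays, indexed by $\iota$. Suppose that for some bounded matrix-valued function $K$ and all dyadic cubes $A,A'$,
\begin{equation}\label{covlim}
\E[G_n^\iota(A)G_n^{\iota'}(A')]\longrightarrow\int_{A\cap A'}K^{\iota\iota'}(x)\,dx .
\end{equation}
Let $(W^\iota)$ be a white noise with covariance density $K$, independent of $X$. Then, for all $g_\iota\in C_c^\infty(\R^m)$,
\begin{equation}\label{wclt}
\sum_\iota\int\widehat{g_\iota}(\xi)\,e^{\ii\xi\cdot Z}\,G_n^\iota[\xi]\,d\xi\longrightarrow\sum_\iota\int_Qg_\iota(B(x))\,W^\iota(dx)\qquad\text{stably}.
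\end{equation}
\end{lemma}

\begin{proof}
We omit $\iota$ when only one array is involved. By \eqref{adm}, the masses of the $\Pi_n$ are bounded for large $n$, and $\epsilon_n:=(\int\rho^{2H}d\Pi_n)^{1/2}\to0$.

Call $b'\in\HH$ \emph{smooth} if $y\mapsto\langle\ee(y),b'\rangle$ is a smooth function. Compactly supported elements of $\HH$ are smooth, so smooth vectors are dense. By \eqref{taylor}, $|\langle f_i(z),b'\rangle|\le C_{b'}$. Since $2(k_i-H)\ge2H$, Lemma \ref{cov}(b) shows that for every nonempty $S\subset\{1,\dots,r\}$,
\begin{equation}\label{small}
\Big\|\int_{\{x\in A\}}c\,\prod_{i\in S}\langle f_i,b'\rangle\;\delta_{\ff_{S^c}}1\;d\mm_n\Big\|_2\le C_{b'}\,\epsilon_n .
\end{equation}

\medskip\noindent{\it Step 1.}
We show that the $G_n^\iota(A)$ converge jointly and stably to the $W^\iota(A)$. We have $G_n(A)=I_r(T_n)$ with $T_n=\int_{\{x\in A\}}c\,f_1\otimes\dots\otimes f_r\,d\mm_n$. For a proper nonempty subset $S$ of $\{1,\dots,r\}$, view $T_n$ as an operator $M_S$ from the factors in $S$ to the other factors. Up to permutations of the factors, a contraction of the symmetrization of $T_n$ with itself is an average of products $M_SM_{S'}^*$. By H\"older's inequality for Schatten norms, it is enough to prove that $\operatorname{tr}(M_S^*M_S)^2\to0$.

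Let $\rho_{ij}$ be the value of $\rho$ for the indices $z_i,z_j$. Lemma \ref{cov}(a) gives
\[
\operatorname{tr}(M_S^*M_S)^2\le C\int(\rho_{12}\rho_{34})^{-\vartheta\Gamma}(\rho_{13}\rho_{24})^{-(1-\vartheta)\Gamma}\,d\mm_n^{\otimes4},
\]
where $\vartheta=\frac2\Gamma\sum_{i\in S}(k_i-H)\in(0,1)$. We split the integral according to whether $|x_1-x_3|\le\tau$. On each part we use H\"older's inequality with exponents $1/\vartheta$ and $1/(1-\vartheta)$. The part $|x_1-x_3|\le\tau$ is at most
\[
C\,\big[(\Pi_n\otimes\Pi_n)(|x_1-x_3|\le\tau)\big]^\vartheta,
\]
where the two factors act on $(z_1,z_2)$ and $(z_3,z_4)$. Its upper limit is at most $C\tau^{d\vartheta}$ by \eqref{adm}. The other part is at most $C\,\Pi_n(\rho>\tau)^{1-\vartheta}$, which tends to zero. Letting $\tau\to0$, we see that the contractions vanish in the limit.

If $r\ge2$, then $G_n(A)$ is orthogonal to the first chaos. If $r=1$, it is asymptotically uncorrelated with $X(b')$ for smooth $b'$, by \eqref{small}. The claim now follows from \eqref{covlim} and the fourth moment theorem.

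\medskip\noindent{\it Step 2.}
We freeze the weights on the dyadic cubes $A$ of side $\tau$. Let $x_A$ be the center of $A$. Choose a smooth $h_A$ with $\|h_A-\ee(x_A)\|\le\tau^H$, and put $F_A=e^{\ii\xi\cdot X(h_A)}$. For an index $z$ with $x\in A$, let $U(z)=e^{\ii\xi\cdot X(h(z))}-F_A$. Then $\|U(z)\|_2\le C|\xi|(t^H+\tau^H)$, and
\[
G_n[\xi]-\sum_AF_AG_n(A)=\int c\,\delta_\ff U\,d\mm_n+\sum_A\int_{\{x\in A\}}c\,(\delta_\ff F_A-F_A\,\delta_\ff1)\,d\mm_n .
\]
By \eqref{leibniz} and \eqref{small}, the last sum has norm at most $C_\xi C_\tau\epsilon_n$.

We compute the second moment of the first integral by \eqref{match}. A complete matching contributes at most $C_\xi\rho^{-\Gamma}(\rho^{2H}+\tau^{2H})$. Since $H<\frac12$ and $\rho$ is bounded, we have $|\langle f_i,h_A\rangle|\le C_\tau\rho^{2H-k_i}$. As in the proof of Lemma \ref{cov}(b), every other matching then contributes at most $C_\xi C_\tau\rho^{-\Gamma+2H}$. Altogether,
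\[
\Big\|G_n[\xi]-\sum_AF_AG_n(A)\Big\|_2\le C_\xi\,(\tau^H+C_\tau\epsilon_n).
\]
Multiply by $\widehat{g_\iota}(\xi)e^{\ii\xi\cdot Z}$ and integrate. The left side of \eqref{wclt} is then within $C\tau^H+o(1)$, in $L^2$, of
\[
\sum_\iota\sum_Ag_\iota\big(X(h_A)+Z\big)\,G_n^\iota(A).
\]
By Step 1, this sum converges stably to the same expression with $W^\iota(A)$ in place of $G_n^\iota(A)$. Finally, $\|X(h_A)+Z-B(x)\|_2\le C\tau^H$ for $x\in A$. So that expression tends in $L^2$ to the right side of \eqref{wclt} as $\tau\to0$, and the lemma follows.
\end{proof}

\end{document}
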